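\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sph}{\mathbb S^{d-1}}
\newcommand{\RGG}{\mathsf{RGG}(n,\sph,p)}
\newcommand{\ER}{\mathsf G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\be}{\mathbf e}
\newcommand{\tail}{\overline\Phi}
\DeclareMathOperator{\tr}{tr}

\title{The Narrowest Sandwich Between Random Geometric Graphs\\ and Erd\H{o}s--R\'enyi, with an Application to Robust Testing}
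\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\RGG$ be the random geometric graph of density $p$ on $n$ uniform points of the sphere. Bangachev and Bresler coupled it so that $\ER(n,p(1-\delta))\subseteq\RGG\subseteq\ER(n,p(1+\delta))$ with high probability, for $\delta=\tilde O(\sqrt{np/d})$, and asked for the least possible $\delta$. We show that the answer is
\[
\delta=\tilde\Theta\Big(\sqrt{(1+np^2)/d}\Big)
\]
at every density $p\le1/2$ and, up to logarithmic factors, in the whole nontrivial range $np\ll d\ll(np)^3$.

1) \emph{Coupling:} The upper bound comes from an algorithm that embeds a given Erd\H{o}s--R\'enyi graph. It takes polynomial time when $d\ge(np)^{1+\alpha}\,\mathrm{polylog}(n)$ for a fixed $\alpha>0$, and quasi-polynomial time in the rest of the range.

2) \emph{Optimality:} The matching lower bound holds even for the one-sided inclusion of $\RGG$ in $\ER(n,p(1+\delta))$.

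3) \emph{Robust Testing:} If $np^2\ge\log n$, geometry can be detected up to a fraction $\tilde\Theta(\sqrt{np^2/d})$ of corrupted edges, and not beyond.
\end{abstract}

\section{Introduction}

In a geometric graph, two vertices are adjacent when their hidden feature vectors are similar. This makes the edges dependent, and the dependence fades as the dimension grows. We work with the standard high-dimensional model.

\begin{definition}[Spherical Random Geometric Graph]
Take $V_1,\dots,V_n$ independent and uniform on $\sph$, and let $\tau$ satisfy $\P[\langle V_1,V_2\rangle\ge\tau]=p$. Then $\RGG$ is the law of the graph on $[n]$ whose edges are the pairs with $\langle V_i,V_j\rangle\ge\tau$.
\end{definition}

Throughout, $n^{-2}\le p\le1/2$ and $L=\log(1/p)$. Signed triangles tell this graph apart from $\ER(n,p)$ when $d\ll(npL)^3$ \cite{BDER,LMSY}. For $d\gg(npL)^3$, the two laws are now known to merge in total variation whenever the average degree is polynomial \cite{BDER,HMS,DMSWXa,DMSWXb}.

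A weaker comparison survives far below this threshold. A \emph{sandwich of width $\delta$} is a coupling of $G\sim\RGG$ and $H_\pm\sim\ER(n,p(1\pm\delta))$ in which $H_-\subseteq G\subseteq H_+$ with probability $1-o(1)$. It transfers every monotone property between the two models, with a relative error $\delta$ in the density. Bangachev and Bresler \cite{BB25} constructed a sandwich of width
\begin{equation}\label{eq:old}
O\Big(\log^2n\,\sqrt{(np+\log n)/d}\Big),
\end{equation}
and showed that width $o(1)$ requires $d=\tilde\Omega(np)$. They left open the following question \cite[Section 8.1]{BB25}.
\begin{center}
\emph{How narrow can the sandwich be when $np\ll d\ll(np)^3$?}
\end{center}

\subsection{Our Angle}
Earlier constructions decide the edges at a new vertex while the vectors of the old vertices stay fixed. Heuristically, an observer who knows those vectors can use the $np$ neighbors of a vertex to predict its next edge with relative advantage $\sqrt{np/d}$. An observer who sees only the graph should do much worse. The natural predictor is then the number of common neighbors, which fluctuates by about $\sqrt{1+np^2}$, and each common neighbor is worth about $1/\sqrt d$.

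We therefore make the construction forget its vectors. Before deciding an edge, we rerandomize the vectors by a Markov chain that preserves all earlier decisions.

\subsection{Main Coupling Theorem}
The chain updates up to $r$ vertices at once, and $r$ trades time for accuracy.

\begin{theorem}[Main Coupling Result]\label{thm:main}
There are absolute constants $C_0,C$ such that the following holds for large $n$. Let $1\le r\le\log n$ be an integer, and put
\[
\ell=r\log n,\qquad m=np+\ell,\qquad \kappa=Lnp^2+\ell^4 .
\]
Suppose that $C_0mL^2\ell^2\le d\le n^4$, and let
\[
\delta=C\min\bigg\{L\sqrt{\frac{\ell m}{d}},\ \ L\sqrt{\frac{\ell\kappa}{d}}+\sqrt L\Big(\frac{CL\ell m}{d}\Big)^{r/2}\bigg\}.
\]
Given $H\sim\ER(n,p)$, a randomized algorithm computes in time $n^{O(r)}$ unit vectors $V_1,\dots,V_n$ and graphs $H_-\subseteq H\subseteq H_+$ such that:
\begin{enumerate}
\item The $V_i$ are independent and uniform on $\sph$, and $H_\pm\sim\ER(n,p(1\pm\delta))$.
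\item With probability at least $1-n^{-5}$, the geometric graph $G$ of the $V_i$ satisfies $H_-\subseteq G\subseteq H_+$, and $G_{ij}=H_{ij}$ whenever $|\langle V_i,V_j\rangle-\tau|\ge\delta/\sqrt{Ld}$.
\end{enumerate}
\end{theorem}

For $d>n^4$, width $0$ is possible by \cite{BDER}. The case $r=1$ already improves \eqref{eq:old} by at least a factor of order $\sqrt{\log n}$ wherever \eqref{eq:old} is $o(1)$. Larger $r$ gives a polynomial gain.

\begin{corollary}[Narrow Sandwich]\label{cor:main}
\begin{enumerate}
\item If $d\ge C(np+\log^2n)L^2\log^4n$, there is a sandwich of width $C\log^6n\,\sqrt{(1+np^2)/d}$.
\item Fix $\alpha>0$. If $C_\alpha(np+\log n)^{1+\alpha}\log^4n\le d\le n^4$, a sandwich of width
\[
C_\alpha L\sqrt{\log n}\,\sqrt{(Lnp^2+\log^4n)/d}
\]
can be constructed in polynomial time.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part take $r=\lfloor\log n\rfloor$, so that $(CL\ell m/d)^{r/2}\le n^{-4}$. For the second take $r=1+\lceil1/\alpha\rceil$ and use $CL\ell m/d\le m^{-\alpha}$.
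\end{proof}

\begin{remark}
For $p=n^{-1/2}$ and $d=n^{0.51}$, the width falls from $\tilde O(n^{-0.005})$ to $\tilde O(n^{-0.255})$. More generally, let $p=n^{-\beta}$ with $0<\beta<1$. Width $o(1)$ is impossible at $d=cnpL$ for a small constant $c$ \cite{BB25}. Multiplying $d$ by a polylogarithm makes the width polynomially small. Thus the transition at $d=\tilde\Theta(np)$ is abrupt, which \eqref{eq:old} does not show.
\end{remark}

\subsection{Optimality}
\begin{theorem}\label{thm:lower}
Suppose that $d\ge(np+\log n)\log^3n$ and $d=o((npL)^3/\log n)$. If $G\sim\RGG$ and $H_+\sim\ER(n,p(1+\delta))$ can be coupled so that $\P[G\subseteq H_+]\ge1/2$, then for large $n$ and an absolute constant $c>0$,
\[
\delta\ge cL^{3/2}\sqrt{\frac{1+np^2/\log n}{d}} .
\]
\end{theorem}
With Corollary~\ref{cor:main}, this answers the question of \cite{BB25} up to logarithmic factors.

\subsection{Robust Testing}
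Suppose that a possibly randomized adversary alters at most $\epsilon\binom n2p$ pairs of a sample from $\ER(n,p)$ or $\RGG$, and that we must name the model. For small constant $\epsilon$ the threshold is $d=\tilde\Theta(np)$ \cite{BB25}. The case $\epsilon=o(1)$ is also posed in \cite[Section 8.1]{BB25}. We settle its information-theoretic form, up to logarithms, above density $n^{-1/2}$.

\begin{corollary}\label{cor:robust}
Let $np^2\ge\log n$, $d\ge CnpL^2\log^4n$ and $d=o((npL)^3/\log n)$. If $\epsilon\le cL^{3/2}\sqrt{np^2/(d\log n)}$, some test succeeds with probability $1-o(1)$ against every adversary. If $\epsilon\ge C\log^6n\,\sqrt{np^2/d}$, some adversary leaves every test with advantage $o(1)$.
\end{corollary}

\subsection{Challenges and Comparison to Prior Work}
Liu, Mohanty, Schramm and Yang \cite{LMSY} obtained the width \eqref{eq:old} for $d=\tilde\Omega(n^2p^2)$ by sequential exposure. Bangachev and Bresler \cite{BB25} reached $d=\tilde\Omega(np)$ and made the coupling efficient. We know of no narrower sandwich below the detection threshold.

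To improve on these, one has to control the posterior law of the vectors given the graph. Such posteriors are central to the recent work on detection \cite{MWX,DMSWXa,DMSWXb}. Du, Mao, Sun, Wu and Xu bound posterior moments by information inequalities and log-concavity when $d\ge(1+\Omega(1))n$ \cite{DMSWXa}, and by a cavity recurrence when $d\gg(npL)^3$ \cite{DMSWXb}. Our induction is also of cavity type. The new difficulties are that it must work down to $d\approx np$, and that containment needs a tail bound strong enough for all pairs at once. We meet them by simulating the neighborhood of a vertex from only $O(m)$ of the other vectors.

Several other ingredients have precedents. Inverting a thinning is classical for point processes \cite{Mecke}. Exposing Gram--Schmidt coordinates is common in this area \cite{BBN,BB24,HMS}. Using a Markov chain through its small Dirichlet form, without proving that it mixes, follows the idea of local stationarity \cite{LMRRW}. Our lower bound is a robust form of the signed triangle test \cite{BDER,LMSY}.

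\subsection{Organization}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:overview} describes the algorithm. Section~\ref{sec:coupling} proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:robust}. Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Conventions.}
The letters $c,C$ denote positive absolute constants. They never depend on $C_0$, which is chosen last. We write $|\cdot|$ for the Euclidean norm and $z$ for a fresh standard Gaussian variable or vector. Put $\eta=e^{-200\ell}=n^{-200r}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\eta)$. Running times count real arithmetic operations and exact draws of uniform and truncated Gaussian variables.

\paragraph{Gaussian Estimates.}
Let $\tail(y)=\P[z\ge y]$, and define $t\ge0$ by $\tail(t)=p$. Then $1+t\asymp\sqrt L$. By Mills' ratio, for $y=t+O(1/\sqrt L)$,
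\begin{equation}\label{eq:mills}
\tail(y)\asymp p,\qquad e^{-y^2/2}\asymp p\sqrt L,\qquad \E\big[(1+z^2)\one_{z\ge y}\big]\le CpL .
\end{equation}
Let $W$ be the Gram matrix of $k$ independent $N(0,I_{d'}/d)$ vectors, where $d'\le d$. For $y\ge0$ with $k+y\le d$, we have \cite[Chapters 3 and 4]{Ver}
\begin{equation}\label{eq:wishart}
\P\Big[\big\|W-\tfrac{d'}dI\big\|>C\sqrt{(k+y)/d}\Big]\le2e^{-y},\qquad \P[\chi^2_k>C(k+y)]\le e^{-y}.
\end{equation}
The inner product of two independent $N(0,I_D)$ vectors is $O(\sqrt{D\ell}+\ell)$ with probability $1-\eta^2$. Finally, $\langle V_1,V_2\rangle$ has the law of $z_1/|z|$ for $z\in\mathbb R^d$. Hence \eqref{eq:mills} and \eqref{eq:wishart} give
\begin{equation}\label{eq:tau}
\sqrt d\,\tau=t+O\big(\sqrt{L\ell/d}\big).
\end{equation}

\paragraph{Spherical Marginals.}
We use the following case of the spherical Brascamp--Lieb inequality \cite{BCM}. Let the unit vectors $u_1,\dots,u_k$ have a Gram matrix of norm at most $2$. If $V$ is uniform on $\sph$ and $f_1,\dots,f_k\ge0$, then
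\begin{equation}\label{eq:BL}
\E\prod_hf_h(\langle V,u_h\rangle)\le\prod_h\big(\E f_h(\langle V,u_h\rangle)^4\big)^{1/4}.
\end{equation}

\paragraph{Log-Concave Sampling.}
Let $\nu$ be $N(0,I_d)$ conditioned on a convex polyhedron. The hit-and-run chain is reversible for $\nu$. Started at a point of norm at most $R$ and at distance at least $1/R$ from the boundary, it is within $1/R$ of $\nu$ in total variation after $(dR)^{O(1)}$ steps \cite{LV}.

\section{Overview of Main Ideas}\label{sec:overview}
\paragraph{The Coupling Algorithm.}
We use Gaussian vectors $Z_1,\dots,Z_n$ and normalize them at the end. Fix $0<s\le1/(2\sqrt L)$, to be chosen in Section~\ref{sec:finish}, and put $t_\pm=t\pm s$. Define
\[
g_{ij}=\langle Z_i,Z_j\rangle/\sqrt d,\qquad \lambda(y)=\one_{y\ge t_-}+\one_{y\ge t_+},\qquad \lambda_{ij}=\lambda(g_{ij}).
\]
We call $\lambda_{ij}\in\{0,1,2\}$ the \emph{label} of the pair. Label $2$ will mean an edge, label $0$ a non-edge, and label $1$ a borderline pair.

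One step of the chain $P_{ij}$ picks a uniformly random set $B\subseteq[n]\setminus\{j\}$ with $i\in B$ and $|B|\le r$. It then redraws $(Z_k)_{k\in B}$ from its conditional law given the other vectors and all labels except $\lambda_{ij}$. Let $M=n^{40r}$.

\begin{algo}\label{alg}
The input is $H\sim\ER(n,p)$.
\begin{enumerate}
\item Draw $U_{ij}$ uniformly from $[0,p]$ if $H_{ij}=1$, and from $(p,1]$ otherwise. Draw $Z_1,\dots,Z_n$ independently from $N(0,I_d)$.
\item For each pair $i<j$ in turn, run $n^{20}$ independent copies of $P_{ij}$ for $M$ steps from the current $Z$. Sort the outcomes by decreasing $g_{ij}$, and replace $Z$ by the outcome of rank $\lceil n^{20}U_{ij}\rceil$.
\item Output $V_k=Z_k/|Z_k|$ and $H_\pm=\{ij:U_{ij}\le p(1\pm\delta)\}$.
\end{enumerate}
\end{algo}

The $U_{ij}$ are independent and uniform on $[0,1]$. So each round selects a uniformly random outcome, and $Z$ stays exactly standard Gaussian. The label $\lambda_{ij}$ changes only in its own round. It remains to show that each round offers nearly the right label probabilities. For a large constant $C_4$, put
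\[
\vartheta=C_4\sqrt{L\ell m/d},\qquad \Delta_q=\min\big\{\vartheta,\ \vartheta^q+2C_4\sqrt{L\ell\kappa/d}\big\}.
\]

\begin{lemma}\label{lem:key}
Let $\delta_0=C\sqrt L\,\Delta_r$, with $C$ large and independent of $s$. For standard Gaussian $Z$ and $t'\in\{t_-,t_+\}$,
\[
\P\Big[\big|P_{ij}^M(Z,\{g_{ij}\ge t'\})-\tail(t')\big|>\delta_0p\Big]\le n^{-9}.
\]
\end{lemma}

\paragraph{Analysis Sketch.}
Let $x$ be the component of $Z_i$ along $Z_j$. We must show that the other labels depend only weakly on $x$. The labels at $i$ involve $n$ vectors, which are far from orthogonal when $d\ll n$. But only about $np$ of these labels are nonzero, and we generate all of them from a random set $T$ of $O(m)$ vectors. These vectors are nearly orthonormal, so their inner products with $Z_i$ are mostly independent noise.

The derivative in $x$ then becomes a sum of $|T|$ terms with random signs. The term of $k\in T$ is $1/\sqrt d$ times the component of $Z_k$ along $Z_j$. After the span of the rest of $T$ is revealed, this component plays the role of $x$ in a smaller copy of the same problem. So each level of the recursion gains a factor $\tilde O(\sqrt{m/d})$. The exceptions are the roughly $np^2$ members of $T$ adjacent to $j$, and they produce the final width.

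\section{Coupling Random Geometric Graphs and Erd\H{o}s--R\'enyi}\label{sec:coupling}
We fix large constants $C_1,C_2,C_3,C_4$ in this order, and set
\[
\gamma=\min\{1,C_1p\},\qquad \eps=\frac1{C_2L\ell},\qquad J=[-30\sqrt\ell,30\sqrt\ell].
\]
Note that $\E[(1+|z|)\one_{z\notin J}]\le\eta$ and $\eps^2d\ge C_0m/C_2^2$.

\subsection{Models With Revealed Coordinates}
A \emph{model} consists of a set $S$ of at most $n$ vertices, an ordered pair $(i,j)$ of distinct vertices, independent $N(0,I_d)$ vectors $(Z_k)_{k\in S}$, and an integer $0\le D\le C_3rm$. The first $D$ coordinates of each vector are called \emph{revealed}. Our assumption on $d$ gives $(D+2)/d\le\eps/10$.

Let $v_k$ be the vector of the last $d-D$ coordinates of $Z_k/\sqrt d$. Let $b_k$ be the contribution of the revealed coordinates to $g_{ik}$. Put
\[
\be=v_j/|v_j|,\qquad x=\sqrt d\,\langle v_i,\be\rangle,\qquad w_k=\langle v_k,\be\rangle,\qquad a=(\lambda_{ik})_{k\ne i,j}.
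\]
Let $\cZ$ consist of $(Z_k)_{k\ne i}$ and the revealed coordinates of $Z_i$. Then $x$ is standard Gaussian and independent of $\cZ$. Moreover,
\begin{equation}\label{eq:gx}
g_{ij}=b_j+|v_j|x,\qquad\text{and w.o.p.}\quad |b_j|\le\frac1{2\sqrt L},\quad \big||v_j|-1\big|\le\eps .
\end{equation}

A \emph{test function} is a Borel function $\varphi(a,\cZ)$ with values in $[-1,1]$, defined for every label vector. We write $u_\varphi(y)=\E[\varphi\mid x=y]$.

Let $\cB_q$ be the family of sets $B\subseteq S\setminus\{j\}$ with $i\in B$ and $|B|\le q$. Let $\cF_B$ be generated by all revealed coordinates, the vectors outside $B$, and all labels except $\lambda_{ij}$. Thus $\cF_B\subseteq\cF_{\{i\}}=\sigma(a,\cZ)$. Define
\[
\operatorname{dist}_B(\varphi)=\min_\psi\E|\varphi-\psi|,\qquad \omega_q(\varphi)=\sum_{B\in\cB_q}\big(\eta+\operatorname{dist}_B(\varphi)\big).
\]
Here $\psi$ ranges over the test functions that are functions of the generators of $\cF_B$. A conditional median attains the minimum.

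\begin{proposition}\label{prop:rec}
Let $1\le q\le r$. In every model with $D\le C_3(r-q)m$, for every test function $\varphi$ and all $y,y'\in J$,
\[
|u_\varphi(y)-u_\varphi(y')|\le\Delta_q|y-y'|\,\E|\varphi|+n^{5q}\omega_q(\varphi).
\]
\end{proposition}
Since $\E[x\varphi]=\E[x(u_\varphi(x)-u_\varphi(0))]$, the proposition implies
\begin{equation}\label{eq:linear}
|\E[x\varphi]|\le\Delta_q\E|\varphi|+2n^{5q}\omega_q(\varphi).
\end{equation}

\subsection{Simulating a Neighborhood From Few Vectors}
For $y\in\mathbb R$, define a signed measure of total mass one on $\{0,1,2\}$ by
\[
Q(\alpha\mid y)=\gamma^{-1}\P\big[\lambda(y+\sqrt{1-\eps}\,z)=\alpha\big]\qquad(\alpha=1,2).
\]
Its total variation norm is at most $2/\gamma$.

Suppose that $|y|\le1/\sqrt L$. For large $C_1$, \eqref{eq:mills} shows that $Q(\cdot\mid y)$ is a probability measure with $Q(0\mid y)\ge c$. Also $|\partial_y\log Q(\alpha\mid y)|\le C\sqrt L$ for every $\alpha$. Indeed, for $\alpha=1,2$ this derivative is the conditional mean of $z/\sqrt{1-\eps}$ given the label. The case $\alpha=0$ follows because the three masses sum to one.

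For $T\subseteq S\setminus\{i,j\}$ and $\xi\in\mathbb R^T$, put
\[
Q\varphi(\xi)=\sum_\alpha\varphi(\alpha,\cZ)\prod_{k\in T}Q(\alpha_k\mid\xi_k),
\]
where $\alpha$ ranges over the label vectors that vanish outside $T$. If $\|\xi\|_\infty\le1/\sqrt L$, then
\begin{equation}\label{eq:grad}
|\nabla Q\varphi(\xi)|\le n\,Q|\varphi|(\xi),\qquad |\nabla Q\varphi(\xi)|\le C\sqrt{L\ell}\;Q|\varphi|(\xi)+\eta .
\end{equation}
To see this, note that the derivative in a unit direction $\theta$ is the $Q$-expectation of $\varphi\sum_k\theta_k\,\partial\log Q(\alpha_k\mid\xi_k)$. The summands are independent, centered, and bounded by $C\sqrt L|\theta_k|$. So their sum is at most $C\sqrt{Ln}\le n$, and Hoeffding's inequality gives the second bound.

Now let $T$ contain each vertex of $S\setminus\{i,j\}$ independently with probability $\gamma$, independently of the vectors. Let $b,w\in\mathbb R^T$ have entries $b_k,w_k$, let $W$ be the Gram matrix of $(v_k)_{k\in T}$, and put
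\[
\Sigma=W-ww^\top-(1-\eps)I .
\]
Given $(T,\cZ)$, draw $\zeta\sim N(0,\Sigma)$, or set $\zeta=0$ if $\Sigma$ is not positive definite. Put $\xi^y=b+yw+\zeta$. Define the events
\begin{align*}
\mathcal P&=\big\{|b_k|+30\sqrt\ell\,|w_k|\le1/(2\sqrt L)\text{ for all }k\in S\setminus\{i,j\}\big\},\\
\mathcal G&=\mathcal P\cap\big\{|T|\le C_3m,\ \|\Sigma-\eps I\|\le\eps/2\big\},\\
\cE&=\mathcal G\cap\big\{\|\zeta\|_\infty\le1/(2\sqrt L),\ |w|^2\le Cm/d\big\}.
\end{align*}
They do not depend on $y$. On $\cE$ we have $\|\xi^y\|_\infty\le1/\sqrt L$ for all $y\in J$. By the estimates of Section~\ref{sec:prelim}, $\cE$ holds w.o.p.\ given any $T$ with $|T|\le C_3m$.

\begin{lemma}[Simulation]\label{lem:sim}
Put $\tilde u_\varphi(y)=\E[\one_\cE\,Q\varphi(\xi^y)]$. For every test function $\varphi$ and every $y\in J$, we have $|u_\varphi(y)-\tilde u_\varphi(y)|\le C\eta$.
\end{lemma}
\begin{proof}
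Condition on $x=y$ throughout.

\emph{Inverse thinning.} Let $\mu$ be the signed product measure on label vectors whose $k$th factor is $\gamma^{-1}\mathsf d_{a_k}+(1-\gamma^{-1})\mathsf d_0$ for $k\in T$, and $\mathsf d_0$ otherwise. Here $\mathsf d$ denotes a point mass. The average of $\mu$ over $T$ is exactly $\mathsf d_a$. The event $\mathcal A=\{|Z_i|^2\le(1+1/L)d\}$ fails with probability at most $e^{-cd/L^2}$. Therefore
\[
u_\varphi(y)=\E\big[\one_{\mathcal A\cap\mathcal P}\,\mu(\varphi)\big]+O(\eta).
\]

\emph{Discarding bad sets $T$.} Here we must account for the total variation norm $\|\mu\|$. A factor with $k\in T$ has norm at most $1+2\gamma^{-1}\one_{a_k\ne0}$. Given $Z_i,Z_j$, the $a_k$ are independent, and on $\mathcal A$ each is nonzero with probability at most $Cp$. So on $\mathcal A$,
\[
\E\big[e^{|T|}\|\mu\|\ \big|\ Z_i,Z_j\big]\le(1+e\gamma+Cp)^n\le e^{Cnp}.
\]
For large $C_3$, the sets with $|T|>C_3m$ thus contribute at most $\eta$.

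Assume now that $|T|\le C_3m$. Let $\be'$ be the unit vector along $v_i-\langle v_i,\be\rangle\be$, and put $w'=(\langle v_k,\be'\rangle)_{k\in T}$. Then $W-ww^\top-w'w'^\top$ is the Gram matrix of the components orthogonal to $\be$ and $\be'$. Given $T,Z_i,Z_j$, it is independent of $\mu$. By \eqref{eq:wishart}, the event that it is further than $\eps/4$ from $I$ contributes at most $2e^{Cnp-c\eps^2d}\le\eta$.

For the events $\{|w'|^2>\eps/4\}$ and $\mathcal A^c$ we use the crude bound $\|\mu\|\le(2/\gamma)^{C_3m}\le e^{CmL}$. Their probabilities are at most $e^{-c\eps d}$ and $e^{-cd/L^2}$, so each contributes at most $\eta$. We may therefore impose $\mathcal G$ and then drop $\mathcal A$:
\[
u_\varphi(y)=\E[\one_{\mathcal G}\,\mu(\varphi)]+O(\eta).
\]

\emph{Restoring positivity.} Given $(T,\cZ)$ in $\mathcal G$, the vector $(g_{ik})_{k\in T}$ has law $N(b+yw,W-ww^\top)$. This is the law of $\xi^y+\sqrt{1-\eps}\,z$. Averaging over $z$ turns $\mu(\varphi)$ into $Q\varphi(\xi^y)$.

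Let $N$ count the $k$ with $|\zeta_k|>1/(2\sqrt L)$. All other factors are probability measures, so $|Q\varphi(\xi^y)|\le(2/\gamma)^N\le(2n^2)^N$. A signed sum of $h$ coordinates of $\zeta$ has variance at most $3\eps h/2$. A union bound over coordinates and signs gives, on $\mathcal G$,
\[
\P[N\ge h\mid T,\cZ]\le\big(2n\,e^{-1/(12L\eps)}\big)^h=\big(2n\,e^{-C_2\ell/12}\big)^h .
\]
For large $C_2$, the event $N\ge1$ therefore contributes $O(\eta)$. When $N=0$ we have $|Q\varphi|\le1$, so imposing the bound on $|w|$ costs another $O(\eta)$.
\end{proof}

\subsection{The Base Case of Proposition~\ref{prop:rec}}
We have
\begin{equation}\label{eq:deriv}
\tilde u_\varphi'(y)=\E\big[\one_\cE\,\langle w,\nabla Q\varphi(\xi^y)\rangle\big].
\end{equation}
So \eqref{eq:grad} gives $|\tilde u'_\varphi|\le C\sqrt{L\ell m/d}\,(\tilde u_{|\varphi|}+\eta)$ on $J$. This rate, multiplied by the length of $J$, is at most $\log2$ for large $C_0$. For $\varphi\ge0$, the function $\tilde u_\varphi+\eta$ thus varies on $J$ by a factor of at most $2$. Averaging over $x$ and using Lemma~\ref{lem:sim}, we get
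\begin{equation}\label{eq:compare}
\tfrac13\E\varphi-C\eta\ \le\ u_\varphi(y),\ \tilde u_\varphi(y)\ \le\ 3\E\varphi+C\eta\qquad(\varphi\ge0,\ y\in J).
\end{equation}
Hence $|\tilde u_\varphi'|\le\vartheta(\E|\varphi|+\eta)$ for every test function. This proves the proposition with $\vartheta$ in place of $\Delta_q$, for every $q$. In particular it proves the case $q=1$.

We record two consequences of \eqref{eq:compare}. By \eqref{eq:gx}, w.o.p.\ $x\le-2$ implies $\lambda_{ij}=0$, and $\lambda_{ij}\ne0$ implies $x\ge t-2/\sqrt L$. So in every model, every test function $\varphi\ge0$ satisfies
\begin{equation}\label{eq:label}
\E\varphi\le C\,\E[\one_{\lambda_{ij}=0}\,\varphi]+C\eta,\qquad \E\big[|x|\one_{\lambda_{ij}\ne0}\,\varphi\big]\le C\sqrt p\,\E\varphi+n\eta .
\end{equation}

\subsection{The Inductive Step of Proposition~\ref{prop:rec}}
Let $q\ge2$. We may assume that $m\ge\ell^4$, since otherwise $\Delta_q=\vartheta$. Fix $y\in J$ and write $\xi=\xi^y$. We will bound \eqref{eq:deriv}.

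Let $W^\circ$ be $W$ with each diagonal entry replaced by $1-D/d$. For a bounded function $\psi(\alpha,\cZ)$, define vectors in $\mathbb R^T$ by
\[
\Gamma[\psi]=\one\{|T|\le C_3m,\ \|\xi\|_\infty\le1/\sqrt L\}\,\nabla Q\psi(\xi),\qquad \Psi[\psi]=\one\{\|W^\circ\|\le2\}\,W^\circ\,\Gamma[\psi].
\]
Abbreviate $\Gamma=\Gamma[\varphi]$ and $\Psi=\Psi[\varphi]$. For test functions, these vectors have norm at most $C\sqrt{L\ell}\le n$. By \eqref{eq:grad} and \eqref{eq:compare}, for every test function $\psi$,
\begin{equation}\label{eq:avg}
\E|\Gamma|\le C\sqrt{L\ell}\,(\E|\varphi|+\eta),\qquad \E|\Gamma[\varphi-\psi]|\le Cn\,(\E|\varphi-\psi|+\eta).
\end{equation}
In Steps 1--4 we fix $T$ with $1\le|T|\le C_3m$, and write $\E_T$ for expectation given $T$.

\paragraph{Step 1: The child models.}
For $k\in T$, let $Y_k$ consist of $(Z_{k'})_{k'\in T\setminus\{k\}}$ and the revealed coordinates of $Z_i$. Apply to the last $d-D$ coordinates an orthogonal map, depending only on $Y_k$, that takes $\operatorname{span}(v_{k'}:k'\in T\setminus\{k\})$ to the first $|T|-1$ of them. Delete the vertices in $\{i\}\cup(T\setminus\{k\})$.

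The remaining rotated vectors are standard Gaussian and independent of $Y_k$. With the pair $(k,j)$ and $D+|T|-1\le C_3(r-q+1)m$ revealed coordinates, they form a model, which we call the \emph{child} of $k$. Its variable $x$ is
\[
x_k=\sqrt d\,\langle v_k^\perp,v_j^\perp\rangle/|v_j^\perp|,
\]
where $\perp$ denotes the component orthogonal to the span above. Any inner product between a vertex of $T\setminus\{k\}$ and a vertex of the child is determined by $Y_k$ and the revealed coordinates of the child.

The entries of $W^{-1}w$ are the coefficients of the projection of $\be$ onto the span of $(v_k)_{k\in T}$. Hence w.o.p., for all $k\in T$,
\[
(W^{-1}w)_k=\frac{\langle v_k^\perp,\be\rangle}{|v_k^\perp|^2}=\frac{|v_j^\perp|}{|v_j|\,|v_k^\perp|^2}\cdot\frac{x_k}{\sqrt d}=\big(c_T+O(\sqrt{\ell/d})\big)\frac{x_k}{\sqrt d},
\]
where $c_T\in[1,2]$ depends only on $d$, $D$ and $|T|$. Also, w.o.p.\ $\|W-W^\circ\|\le C\sqrt{\ell/d}$, $\|W^\circ\|\le2$ and $\sum_kx_k^2\le Cm\ell\le d$. So $w$ is within $C\sqrt{\ell/d}$ of $c_TW^\circ(x_k)_{k\in T}/\sqrt d$. Therefore
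\begin{equation}\label{eq:step1}
\big|\E_T[\one_\cE\langle w,\Gamma\rangle]\big|\le\frac2{\sqrt d}\Big|\sum_{k\in T}\E_T[x_k\Psi_k]\Big|+C\sqrt{\ell/d}\;\E_T|\Gamma|+n^3\eta .
\end{equation}

\paragraph{Step 2: The neighbors of $j$.}
By \eqref{eq:gx} in the child, $x_k^2\le C(1+g_{jk}^2)$. The estimates of Section~\ref{sec:prelim} give this w.o.p.\ for all $k$ at once. Given $Z_j$, the variables $(1+g_{jk}^2)\one_{g_{jk}\ge t_-}$ are independent. W.o.p.\ their conditional means are at most $CpL$, by \eqref{eq:mills}, and their values are at most $C\ell$. Bernstein's inequality for the truncated variables bounds their sum w.o.p.\ by $C(mpL+\ell^2)\le C\kappa$. By Cauchy--Schwarz,
\begin{equation}\label{eq:step2}
\Big|\sum_{k\in T}\E_T[x_k\one_{\lambda_{jk}\ne0}\Psi_k]\Big|\le C\sqrt\kappa\;\E_T|\Gamma|+n^3\eta .
\end{equation}

\paragraph{Step 3: A change of measure.}
Fix $k\in T$. The law of $\xi$ depends on the unrevealed part of the child's vector $Z_k$ only through $w_k$ and $W_{kk}$. We remove this dependence.

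Let $w^*$ and $\Sigma^*$ be obtained from $w$ and $\Sigma$ by replacing $w_k$ with $0$ and $W_{kk}$ with $1-D/d$. Let $\E^*$ denote expectation when $\cZ$ keeps its law and
\[
\xi=b+yw^*+(\Sigma^*)_+^{1/2}z,
\]
with $z$ independent of $\cZ$. Here $(\cdot)_+$ is the positive part.

The matrix $\Sigma-\Sigma^*$ has rank at most two. W.o.p.\ its norm is at most $C\sqrt{\ell/d}$, both matrices are at least $\eps I/4$, and the two means differ by at most $C\ell/\sqrt d$. After whitening, we are comparing $N(0,I)$ with $N(h,I+R)$, where
\[
\operatorname{rank}R\le2,\qquad \|R\|\le\frac{C\sqrt\ell}{\eps\sqrt d},\qquad |h|\le\frac{C\ell}{\sqrt{\eps d}} .
\]
The likelihood ratio depends only on a three-dimensional projection. That projection has norm $O(\sqrt\ell)$ w.o.p.\ under both laws. On this event, the logarithm of the ratio is $O(\ell\|R\|+\sqrt\ell|h|)=O(\ell^{3/2}/(\eps\sqrt d))$. For large $C_0$, the ratio is thus within $\beta:=\ell^{3/2}/\sqrt m\le1/2$ of one. So every function $X(\xi,\cZ)$ with $|X|\le n^2$ satisfies
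\begin{equation}\label{eq:step3}
|\E_TX-\E^*X|\le\beta\,\E^*|X|+Cn^2\eta .
\end{equation}

\paragraph{Step 4: The non-neighbors of $j$.}
Let $B$ range over the family $\cB_{q-1}$ of the child of $k$. Then $B\cup\{i\}$ belongs to the family $\cB_q$ of the parent. Let $\psi_B$ attain $\operatorname{dist}_{B\cup\{i\}}(\varphi)$, chosen without reference to $T$, and put
\[
\rho_B=n^2\eta+\E_T|\Psi[\varphi-\psi_B]| .
\]
Let $F_B$ be the $k$th entry of $\Psi[\psi_B]$, computed with the argument $\lambda_{jk}$ of $\psi_B$ set to $0$. Write $F=F_{\{k\}}$ and $\rho=\rho_{\{k\}}$.

Work under $\E^*$ and condition on $Y_k$ and $z$. We claim that $F_B/n$ is a test function of the child, measurable for the child's $\cF_B$. Indeed, $\xi$ and $W^\circ$ are now functions of $Z_j$ and the child's revealed coordinates. In $\psi_B$, the labels at $i$ are summation variables, and the labels at $T\setminus\{k\}$ are determined as noted in Step 1. All remaining arguments are determined by $Y_k$ and the generators of the child's $\cF_B$.

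The first inequality of \eqref{eq:label} in the child lets us restrict to the event $\lambda_{jk}=0$, on which $F_B=\Psi[\psi_B]_k$. Together with \eqref{eq:step3}, this gives
\begin{equation}\label{eq:F}
\E^*|F|\le C(\E_T|\Psi_k|+\rho),\qquad \E^*|F-F_B|\le C(\rho+\rho_B).
\end{equation}
The induction hypothesis, in the form \eqref{eq:linear}, then yields
\[
|\E^*[x_kF]|\le\Delta_{q-1}\E^*|F|+Cn^{5q-5}\sum_B(\rho+\rho_B).
\]

We pass from $\E^*[x_kF]$ to $\E_T[x_k\one_{\lambda_{jk}=0}\Psi_k]$ in three moves, truncating $x_k$ to $J$ in the last two.
\begin{itemize}
\item Inserting $\one_{\lambda_{jk}=0}$ costs $C\sqrt p\,\E^*|F|+n^2\eta$, by the second inequality of \eqref{eq:label}.
\item Changing $\E^*$ to $\E_T$ costs $C\sqrt\ell\,\beta\,\E^*|F|+Cn^2\eta$, by \eqref{eq:step3}.
\item Replacing $F$ by $\Psi_k$ costs $C\sqrt\ell\,\rho$.
\end{itemize}
With \eqref{eq:F}, we obtain
\begin{equation}\label{eq:step4}
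\big|\E_T[x_k\one_{\lambda_{jk}=0}\Psi_k]\big|\le C\Big(\Delta_{q-1}+\sqrt p+\frac{\ell^2}{\sqrt m}\Big)\E_T|\Psi_k|+Cn^{5q-5}\sum_B(\rho+\rho_B).
\end{equation}

\paragraph{Step 5: Closing the recursion.}
Sum \eqref{eq:step4} over $k$, using $\sum_k|\Psi_k|\le C\sqrt m\,|\Gamma|$ and $mp+\ell^4\le C\kappa$. Then average over $T$.

By \eqref{eq:avg}, the average of $\rho_B$ is at most $Cn^2(\eta+\operatorname{dist}_{B\cup\{i\}}(\varphi))$. The same bound holds for $\rho$, because $\cF_{B\cup\{i\}}\subseteq\cF_{\{i,k\}}$. Each member of $\cB_q$ arises from at most $q$ pairs $(k,B)$. So \eqref{eq:deriv}, \eqref{eq:avg}, \eqref{eq:step1} and \eqref{eq:step2} give
\[
|\tilde u'_\varphi(y)|\le C\sqrt{L\ell/d}\,\big(\sqrt m\,\Delta_{q-1}+\sqrt\kappa\big)\E|\varphi|+n^{5q-1}\omega_q(\varphi).
\]
This constant $C$ does not depend on $C_4$. Take $C_4\ge C$, and $C_0$ so large that $\vartheta\le1/2$. The coefficient of $\E|\varphi|$ is then at most
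\[
\vartheta\Delta_{q-1}+C_4\sqrt{L\ell\kappa/d}\le\vartheta^q+2C_4\sqrt{L\ell\kappa/d}.
\]
Integrating in $y$ and applying Lemma~\ref{lem:sim} completes the proof of Proposition~\ref{prop:rec}.\qed

\subsection{Proof of Lemma~\ref{lem:key}}
Take the model with $S=[n]$ and $D=0$, and put $f=\one_{g_{ij}\ge t'}-\tail(t')$. We first show that every test function satisfies
\begin{equation}\label{eq:ftest}
|\E[f\varphi]|\le\tfrac12\delta_0p\,\E|\varphi|+Cn^{5r}\omega_r(\varphi).
\end{equation}
Here $g_{ij}=|v_j|x$. So w.o.p.\ the events $g_{ij}\ge t'$ and $x\ge t'$ differ only if $|x-t'|\le C\sqrt{L\ell/d}$. This interval has Gaussian mass at most $Cp\sqrt L\,\Delta_r$. By \eqref{eq:compare}, replacing $f$ with $f_0(x)=\one_{x\ge t'}-\tail(t')$ costs $Cp\sqrt L\,\Delta_r\E|\varphi|+C\eta$. Next, $\E[f_0\varphi]=\E[f_0(x)(u_\varphi(x)-u_\varphi(0))]$, and $\E|xf_0(x)|\le Cp\sqrt L$. Proposition~\ref{prop:rec} now gives \eqref{eq:ftest}.

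The operator $P=P_{ij}$ is the average of the orthogonal projections $\E[\,\cdot\mid\cF_B]$ over $B\in\cB_r$. Hence it is self-adjoint, with spectrum in $[0,1]$. Put
\[
\varphi_0=\operatorname{sgn}(P^Mf)\,\one\{|P^Mf|>\delta_0p\},\qquad \varphi=P^M\varphi_0,\qquad \pi=\E|\varphi_0|.
\]
Then $\varphi$ is a test function, and $\E|\varphi|\le\pi$. Moreover,
\[
\frac1{|\cB_r|}\sum_{B\in\cB_r}\big\|\varphi-\E[\varphi\mid\cF_B]\big\|_2^2=\langle\varphi,(I-P)\varphi\rangle\le\max_{0\le\theta\le1}\theta^{2M}(1-\theta)\le\frac1M .
\]
Thus $\omega_r(\varphi)\le n^r(\eta+M^{-1/2})$, and \eqref{eq:ftest} gives
\[
\delta_0p\,\pi\le\E[\varphi_0P^Mf]=\E[f\varphi]\le\tfrac12\delta_0p\,\pi+Cn^{-14r}.
\]
Since $\delta_0p\ge p/\sqrt d\ge n^{-4}$, we conclude that $\pi\le n^{-9}$.\qed

\subsection{Deriving Theorem~\ref{thm:main}}\label{sec:finish}
\paragraph{Correctness.}
Part 1 was checked after Algorithm~\ref{alg}. For part 2, take $s=C_5\delta_0/\sqrt L$ with $C_5$ large. This is allowed, since $\delta_0\le C/\sqrt{C_0\ell}$. The $\delta$ of the theorem is at least a large multiple of $\delta_0$. So \eqref{eq:mills} gives
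\[
p(1-\delta+2\delta_0)\le\tail(t_+)\le p(1-2\delta_0),\qquad p(1+2\delta_0)\le\tail(t_-)\le p(1+\delta-2\delta_0).
\]

Apply Lemma~\ref{lem:key} and Hoeffding's inequality in each round. With probability $1-O(n^{-7})$, in all rounds the fraction of outcomes with $g_{ij}\ge t_\pm$ is within $2\delta_0p$ of $\tail(t_\pm)$. The selected outcome has $g_{ij}\ge t_\pm$ exactly when $U_{ij}$ is at most this fraction. So the final labels satisfy
\[
H_-\subseteq\{ij:\lambda_{ij}=2\}\subseteq H\subseteq\{ij:\lambda_{ij}\ge1\}\subseteq H_+ .
\]

W.o.p.\ $\sqrt d\langle V_i,V_j\rangle=g_{ij}(1+O(\sqrt{\ell/d}))$ for all pairs. Also, $s$ is at least a large multiple of $\sqrt{L\ell/d}$. By \eqref{eq:tau}, pairs with label $2$ are edges of $G$ and pairs with label $0$ are not. Pairs with label $1$ satisfy $|\langle V_i,V_j\rangle-\tau|<3s/\sqrt d\le\delta/\sqrt{Ld}$. This proves part 2.

\paragraph{Running time.}
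The algorithm makes at most $n^{62r}$ block updates. Consider one of them, with block $B$. Condition on the outside vectors and on the labels between $B$ and its complement, other than $\lambda_{ij}$. The vectors in $B$ are then independent Gaussians restricted to convex polyhedra. Call their joint law $\nu$. The update is a draw from $\nu$ conditioned on the labels inside $B$. These labels have at most $3^{r^2/2}\le n^r$ patterns. So, except with probability $n^{-70r}$, the current pattern has $\nu$-probability at least $n^{-71r}$.

We implement the update by repeating the following move $n^{72r}$ times. Run hit-and-run on each vector of $B$ for $n^{O(r)}$ steps from its current value. Accept the result if the labels inside $B$ are unchanged.

By reversibility, this preserves the Gaussian law exactly, so part 1 is unaffected. In particular, each starting point w.o.p.\ has norm $n^{O(r)}$ and lies at distance $n^{-O(r)}$ from the boundary, because the inner products have bounded densities. The proposals can therefore be coupled with independent samples from $\nu$, with total error $n^{-70r}$. For such samples, the last accepted one is an exact update. Hence the implemented and ideal algorithms agree with probability $1-O(n^{-8})$.\qed

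\section{Optimality and Robust Testing}\label{sec:lower}
In this section we assume the hypotheses of Theorem~\ref{thm:lower}, which force $np\to\infty$. Let $A_G$ be the matrix with zero diagonal and off-diagonal entries $G_{ij}-p$. Put $\Lambda=(np)^3L^{3/2}/\sqrt d$.

\subsection{Triangle Counts}
Estimates of the following kind are known \cite{BDER,LMSY}. We derive the form that we need.

Let $\chi(y)$ be the probability that a uniform point is adjacent to both of two given points with inner product $y$. The projection of the uniform point onto their plane has a uniform angle, and its radius $\varrho$ satisfies $\P[\varrho>h]=(1-h^2)^{(d-2)/2}$. Hence
\[
\chi(y)=\frac1{2\pi}\E\big[\one_{\varrho>\tau}\,(2\arccos(\tau/\varrho)-\arccos y)_+\big],\qquad
\chi'(y)=\frac{\big(1-\frac{2\tau^2}{1+y}\big)_+^{(d-2)/2}}{2\pi\sqrt{1-y^2}} .
\]
By \eqref{eq:mills} and \eqref{eq:tau} with $r=1$, we have $\chi'(y)\asymp e^{-t^2}\asymp p^2L$ for $|y|\le C\sqrt{\log n/d}$. Put $X=\langle V_1,V_2\rangle$. Since $\E\chi(X)=p^2$, with probability $1-n^{-100}$,
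\begin{equation}\label{eq:chi}
|\chi(X)-p^2|\le Cp^2L\sqrt{\log n/d}.
\end{equation}

The expected signed weight of a triangle is $\E[(\one_{X\ge\tau}-p)(\chi(X)-\chi(\tau))]$, and the integrand is nonnegative. Restricting to $X\in[-2/\sqrt d,-1/\sqrt d]$ bounds it below by $cp^3L^{3/2}/\sqrt d$. Two triangles with at most one common vertex are independent. So \eqref{eq:chi} gives
\begin{equation}\label{eq:signed}
\E\tr A_G^3\ge c\Lambda,\qquad \operatorname{Var}(\tr A_G^3)\le C\Big(n^3p^3+\frac{n^4p^5L^2\log n}d\Big)=o(\Lambda^2).
\end{equation}
For $H\sim\ER(n,p)$, the variable $\tr A_H^3$ has mean zero and variance $O(n^3p^3)=o(\Lambda^2)$.

\subsection{Separation in Edit Distance}
\begin{proposition}\label{prop:edit}
Suppose also that $np^2\ge\log n$, and put $R=\sqrt{np^2\log n}$. There are families $\mathcal T_1$ and $\mathcal T_0$, of probability $1-o(1)$ under $\RGG$ and $\ER(n,p)$ respectively, such that any $G\in\mathcal T_1$ and $H\in\mathcal T_0$ differ in at least $c\Lambda/R$ pairs.
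\end{proposition}
\begin{proof}
Call a graph with centered matrix $A$ \emph{tame} if:
\begin{enumerate}
\item all degrees are at most $2np$;
\item $|(A^2)_{ij}|\le CR$ for all $i\ne j$;
\item $|y^\top Ay|\le CR\|y\|_1$ for all $y\in\{0,\pm1\}^n$ with $\|y\|_1\le4np$.
\end{enumerate}
Both random graphs are tame with probability $1-o(1)$. We check this for $\RGG$; for $\ER(n,p)$, independence replaces \eqref{eq:chi} and \eqref{eq:BL}.

The degrees are binomial, which gives the first property. Given $V_i,V_j$, the entry $(A^2)_{ij}$ is a sum of independent bounded terms. By \eqref{eq:chi}, it has mean $O(R)$ and variance $O(np^2)$. Bernstein's inequality gives the second property.

For the third, \eqref{eq:wishart} and a union bound show that with probability $1-o(1)$, every set of at most $4np$ points has a Gram matrix of norm at most $2$. Fix $y$ with support of size $k$. Expose these $k$ points one at a time, stopping if their Gram matrix has norm above $2$. Each new point adds an increment to $y^\top Ay/2$. By \eqref{eq:BL}, its conditional moment generating function is at most $\exp(4\theta^2pk)$ for $|\theta|\le1/4$. Take $\theta=\pm(\log n)/(4R)$, so that $4\theta^2pk^2\le k\log n$. The stopped sum then exceeds $20Rk$ in absolute value with probability at most $2n^{-4k}$. There are at most $(2n)^k$ choices of $y$, so the third property follows.

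Now let $G$ and $H$ be tame and differ in $N$ pairs. Put $E=A_G-A_H$. Then
\[
\tr A_G^3-\tr A_H^3=\tfrac32\tr\big(E(A_G^2+A_H^2)\big)-\tfrac12\tr E^3 .
\]
The first trace is $O(RN)$ by the second property. Each column $E_k$ lies in $\{0,\pm1\}^n$ and has at most $4np$ nonzero entries. So the third property gives
\[
\tr E^3=\sum_kE_k^\top(A_G-A_H)E_k=O(RN).
\]
With $c$ as in \eqref{eq:signed}, let $\mathcal T_1$ consist of the tame graphs with $\tr A^3\ge c\Lambda/2$, and $\mathcal T_0$ of those with $\tr A^3\le c\Lambda/4$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Putting It All Together}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $0\le\delta\le1$.

Suppose first that $np^2\le\log n$. The edges of $G$ are pairwise independent. So by \eqref{eq:signed}, the expected number of triangles in $G$ is at least $\binom n3p^3+c\Lambda$. In both $G$ and $H_+$, the number of triangles has variance $O(n^3p^3+n^4p^5)=o(\Lambda^2)$; for $G$ this uses \eqref{eq:chi}. Containment with probability $1/2$ therefore forces $\binom n3p^3((1+\delta)^3-1)\ge c\Lambda/2$. This gives $\delta\ge c'L^{3/2}/\sqrt d$.

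Suppose now that $np^2\ge\log n$. Keep each edge of $H_+$ with probability $1/(1+\delta)$, to obtain $H\sim\ER(n,p)$. When $G\subseteq H_+$, the graphs $G$ and $H$ differ in at most $2|H_+|-|G|-|H|$ pairs, where $|\cdot|$ counts edges. This quantity has mean at most $\delta n^2p$ and standard deviation $O(n\sqrt p)$. On the other hand,
\[
\frac\Lambda R=n\sqrt p\,\sqrt{\frac{(npL)^3}{d\log n}}\gg n\sqrt p .
\]
So Proposition~\ref{prop:edit} gives $\delta\ge c\Lambda/(Rn^2p)=cL^{3/2}\sqrt{np^2/(d\log n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
For small $\epsilon$, the adversary's budget is less than half the distance between $\mathcal T_0$ and $\mathcal T_1$. The test reports the nearer family.

For large $\epsilon$, the adversary leaves geometric samples alone. It replaces an Erd\H{o}s--R\'enyi sample $H$ by the graph $G$ of Theorem~\ref{thm:main} with $r=\lfloor\log n\rfloor$, whenever the budget allows. It can tell the two cases apart with probability $1-o(1)$, by \eqref{eq:signed}. With probability $1-o(1)$, the replacement changes at most $|H_+|-|H_-|\le3\delta\binom n2p$ pairs. The two observed laws are then $o(1)$ apart in total variation.
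\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}
\subsection{The Logarithmic Factors}
We have not determined the width up to a constant. In the range of Corollary~\ref{cor:main}(2) with $np^2\ge\log^4n$, our upper and lower bounds differ by a factor of order $\log n$. We also locate the transition near $d=np$ only up to logarithms. The main loss there is in Lemma~\ref{lem:sim}, which uses $\sqrt{m/d}\lesssim\eps\lesssim1/(L\ell)$.

\begin{problem}
Let $p=n^{-\beta}$ with $0<\beta<1$. Is there a sandwich of width $o(1)$ as soon as $d\ge CnpL$?
\end{problem}

\subsection{Efficiency and Sparse Robust Testing}
When $d/(np)$ is only polylogarithmic and $np$ is polynomial, our algorithm needs superpolynomial time to reach the optimal width. The test in Corollary~\ref{cor:robust} is also not claimed to be efficient.

\begin{problem}
Does Lemma~\ref{lem:key} hold, with the optimal width, for polynomially many single-vertex updates? What fraction of corruptions can a test withstand when $np^2\ll1$?
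\end{problem}

\end{document}
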